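# Counting narrow lattice triangulations by flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov proved that the number $f(2,n)$ of primitive lattice triangulations of the $2\times n$ rectangle satisfies $\lim_n f(2,n)^{1/n}=(611+\sqrt{73})/36$. We give a short elementary proof: after flipping the widest edges, only compositions of integers remain to be counted. For width 3, the same flips give Orevkov's Fredholm equation directly. We show, without computer verification, that this equation determines the limit, and that the limit is computable in time polynomial in the number of digits.

## 1. Introduction

Throughout, a *triangulation* of a lattice polygon is a primitive one: its triangles have vertices in $\mathbb Z^2$ and area $1/2$. In particular, every lattice point of the polygon is a vertex. Write $f(m,n)$ for the number of triangulations of $[0,m]\times[0,n]$. Stacking rectangles gives $f(m,n+n')\ge f(m,n)f(m,n')$, so Fekete's lemma allows us to define

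$$\gamma_m=\lim_{n\to\infty}f(m,n)^{1/n},\qquad c_m=\tfrac1m\log_2\gamma_m .$$

Kaibel and Ziegler [4] noted that $f(1,n)=\binom{2n}n$, so $\gamma_1=4$, and they found recursions for larger widths. Orevkov determined $\gamma_2$ and $\gamma_3$ in [5], and treated widths 4 and 5 by the same method in [6]. Our main purpose is a simpler proof of the following result.

**Theorem 1** (Orevkov [5, Theorem 1]). *One has $\gamma_2=\alpha$, where*

$$\alpha=\frac{611+\sqrt{73}}{36}.$$

*Thus $c_2=\frac12\log_2\alpha=2.05256\ldots$*

The proof in [5] uses a lemma on removable tiles, an inclusion–exclusion recurrence, a generating function in three variables, a contour integral, and the singularities of an algebraic function. None of these is needed here. We flip all edges that cross the rectangle and sum over all slopes of the upper side before counting. Every number that then occurs is a single binomial coefficient.

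For width 3, put

$$M(z,t,u)=\frac{zu^4(t-1)}{tu(t-1)(u-1)-zu^4(t-1)-zt^4(u-1)},\qquad W(z,t)=\operatorname{coef}_{u^0}M .$$

We expand in powers of $z$, with coefficients that are Laurent series in $1/t$ and $1/u$. Since $z$ divides $M$, exactly one such series $\varphi(t)=\varphi(z,t)$ satisfies

$$(1-W)\,\varphi(t)=1+\operatorname{coef}_{u^1}\big[\,tM\varphi(u)\big].\tag{1}$$

Let $\rho$ be the radius of convergence of

$$H(z)=z\sum_{j\ge-1}\operatorname{coef}_{t^j}\varphi=z+2z^2+14z^3+\cdots\tag{2}$$

**Theorem 2** (cf. [5, Proposition 4.5]).

*(a) The equation $H(z)=1$ has exactly one root $\beta$ in $(0,\rho)$, and $\gamma_3=\beta^{-2}$.*

*(b) There is $s>1$ with the following property. For $|z|<\rho$, replacing coefficients by Cauchy integrals turns (1) into a Fredholm equation of the second kind on the circle $|t|=s$, whose only $L^2$ solution is $\varphi$.*

*(c) The number $\gamma_3$ can be computed to within $2^{-N}$ in time polynomial in $N$.*

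Equation (1) is Orevkov's equation in other variables (Remark 4.5). Its analysis in [5] depends on computer-verified inequalities; [6] removes one of these verifications by a positivity argument. Our proof needs none. The 360 digits of $\gamma_3^{1/3}=4.2393694815\ldots$ given in [5, Theorem 2] are a numerical evaluation of $\beta^{-2/3}$. We have not repeated that computation.

Several ingredients come from earlier work. Decomposition along edges of width 2, with binomial counts for the remaining strips, is in [4, §2.1]. The half-turn in Lemma 2.1 and the geometric series obtained by cutting at the widest edges are from [5, §§3, 4.1], where the series $U$ below is computed by residues. Lemma 2.2 is a form of a known fact about lattice parallelograms; see [4, §2.1] and [1]. Summing over marked returns of a walk is standard for pinning models [3].

Theorem 1 is proved in §§2–3, independently of §4.

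## 2. Trapezoids and flips

Fix the width $m$. A *trapezoid of size* $k\ge1$ is a polygon with vertices $(0,0)$, $(m,0)$, $(m,A')$, $(0,A)$, where $A,A'\ge0$ are integers, $A+A'=k$, and the upper side has integer slope. It may degenerate to a triangle. Let $\tau_m(k)$ be the total number of triangulations of all trapezoids of size $k$.

**Lemma 2.1.** *The series $\sum_k\tau_m(k)z^k$ has radius of convergence $\gamma_m^{-1/2}$.*

*Proof.* The $m\times n$ rectangle is a trapezoid of size $2n$. There are at most $k+1$ trapezoids of size $k$. Each of them, together with its image under $(x,y)\mapsto(m-x,k-y)$, tiles the $m\times k$ rectangle, and the two halves can be triangulated independently. Hence

$$f(m,n)\le\tau_m(2n),\qquad \tau_m(k)\le(k+1)f(m,k)^{1/2},$$

and $\limsup_k\tau_m(k)^{1/k}=\gamma_m^{1/2}$. ∎

The *width* of an edge is the length of its projection to the $x$-axis. If the two triangles adjacent to an edge form a parallelogram, we may *flip* the edge, that is, replace it by the other diagonal. The result is again a triangulation.

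**Lemma 2.2.** *Let $w\ge2$, and suppose that all edges in a triangulation of a trapezoid have width at most $w$. Then the two triangles adjacent to an edge of width $w$ form a parallelogram, whose sides and other diagonal have width less than $w$. Consequently, all edges of width $w$ can be flipped simultaneously.*

*Proof.* Boundary edges have width at most 1, so an edge of width $w$ is interior. Translate it to $[0,e]$, where $e=(w,h)$. The opposite vertices $v,v'$ satisfy $\det(e,v)=-\det(e,v')=\pm1$. Hence $v+v'$ is an integer multiple of the primitive vector $e$.

The abscissas of $v$ and $v'$ lie in $[0,w]$ by the bound on widths. They are coprime to $w$, so they lie in $(0,w)$. This forces $v+v'=e$ and gives the claim about widths. Each of the two triangles has only one side of width $w$, so different parallelograms do not overlap. ∎

## 3. The value of $c_2$ (proof of Theorem 1)

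Here $m=2$, so every trapezoid has even size. Set

$$U(z)=\sum_{j\ge1}\binom{4j-1}{2j}z^j,\qquad V(z)=\sum_{j\ge1}\binom{4j-2}{2j-1}z^j .$$

**Lemma 3.1.**

$$\sum_{n\ge1}\tau_2(2n)z^{n+1}=\sum_{n\ge1}\binom{4n+1}{2n}z^{n+1}+\frac{V(z)^2}{1-U(z)}.\tag{3}$$

*Proof.* Take a triangulated trapezoid of size $2n$. Flip all edges of width 2, and mark the new edges, which lie on the line $x=1$. This line now cuts the triangulation into two strips. The strips are determined by the vertices $(0,a_k)$ and $(2,a'_k)$ opposite to the edges $[(1,k-1),(1,k)]$, $1\le k\le n$. These form arbitrary sequences

$$0\le a_1\le\dots\le a_n\le A,\qquad 0\le a'_1\le\dots\le a'_n\le A'.$$

The $k$-th edge is a diagonal of a parallelogram exactly when

$$a_k+a'_k=2k-1.\tag{4}$$

Any set of such edges can be flipped back, since no triangle has two vertical sides. So $\tau_2(2n)$ counts the pairs of sequences with $A+A'=2n$, together with a set of marked indices satisfying (4).

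Pass to the successive differences of $(0,0),(a_1,a_1'),\dots,(a_n,a'_n),(A,A')$. We get a list of $n+1$ pairs of non-negative integers with total sum $2n$. Condition (4) says that the first $k$ pairs have sum $2k-1$. Cut the list after each marked index, and give each pair the weight $z$.

There are $\binom{\sigma+2j-1}{\sigma}$ lists of $j$ pairs with sum $\sigma$. Thus the uncut lists give the first term on the right of (3). In a list that is cut, a piece with $j$ pairs has sum $2j-1$ if it is first or last, and sum $2j$ otherwise. These lists contribute $V(1+U+U^2+\cdots)V$. ∎

For example, (3) gives $\tau_2(2)=10+4=14$. Indeed, the $2\times1$ rectangle has 6 triangulations, and each of the two triangles of size 2 has 4.

**Lemma 3.2.** *One has $1/\alpha<1/16$ and $U(1/\alpha)=1$.*

*Proof.* For $0<z<1/16$, put $p=(1-4\sqrt z)^{-1/2}$ and $q=(1+4\sqrt z)^{-1/2}$. We have $\binom{4j-1}{2j}=\frac12\binom{4j}{2j}$. Taking the even part of $\sum_i\binom{2i}ix^i=(1-4x)^{-1/2}$ therefore gives

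$$1+2U(z)=\tfrac12(p+q).$$

So $U(z)=1$ means $p+q=6$. Let $\xi=pq=(1-16z)^{-1/2}$. Since $p^2+q^2=2\xi^2$, the condition becomes $\xi^2+\xi=18$, that is, $\xi=(\sqrt{73}-1)/2$. Equivalently,

$$\frac1z=16+\frac{16}{\xi^2-1}=16+\frac{32}{35-\sqrt{73}}=\frac{611+\sqrt{73}}{36}.\qquad∎$$

*Proof of Theorem 1.* Since $\binom Ni\le2^N$, the series $U$, $V$ and the first sum on the right of (3) converge for $|z|<1/16$. All coefficients are non-negative. By Lemma 3.2, the series (3) therefore converges for $0<z<1/\alpha$ and diverges at $z=1/\alpha$. By Lemma 2.1, its radius of convergence is $1/\gamma_2$. Hence $\gamma_2=\alpha$. ∎

## 4. The value of $c_3$ (proof of Theorem 2)

### 4.1. Coding by words

Consider words in the letters $\ell_i,r_i$, $i\ge0$. A word describes a walk in the $(X,Y)$-plane, in which $\ell_i$ is the step $(2-i,-1)$ and $r_i$ is the step $(-1,2-i)$. A *decorated word* with a given starting point is a word with the following optional additions.

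- A letter $\ell_i$ that ends at a point $(1,j)$, or a letter $r_i$ that ends at a point $(j,1)$, may be *marked*. We call $j$ its *level*.
- A *bar* may be put between two consecutive marked letters if one is an $\ell$ and the other is an $r$.

These rules are invariant under the *mirror symmetry* $\ell\leftrightarrow r$, $X\leftrightarrow Y$.

**Lemma 4.1.** *The number $\tau_3(k)$ counts the decorated words of length $k$ that start at $(0,0)$ and end in the quadrant $X,Y\ge0$.*

*Proof.* First consider triangulations whose edges have width at most 1. Read the triangles of the middle strip from bottom to top. Write $\ell$ if the vertical side is on $x=1$, and $r$ if it is on $x=2$. That side also belongs to a triangle of an outer strip, whose opposite vertex lies on $x=0$ or $x=3$. The index of the letter is the increase in the height of this vertex since the previous letter of the same kind, starting from height 0.

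Suppose we have read $p$ letters $\ell$ with index sum $a$, and $q$ letters $r$ with index sum $a'$. The walk is then at

$$(X,Y)=(2p-q-a,\ 2q-p-a').$$

For the complete word, the trapezoid has $A=2p-q$, $A'=2q-p$ and size $p+q$. The only constraints are $a\le A$ and $a'\le A'$, that is, $X,Y\ge0$.

Now take an arbitrary triangulation. By Lemma 2.2, we can flip all edges of width 3, and we record the new edges by bars. We then flip all edges of width 2, and record the new vertical edges by marks. It remains to see which marks and bars can be flipped back.

The vertical side of the latest letter $\ell$ is $[(1,p-1),(1,p)]$, with opposite vertices $(0,a)$ and $(2,q)$. It can be flipped exactly when $a+q=2p-1$, that is, $X=1$. The case of $r$ is symmetric. As in §3, these flips are independent.

After the marked edges have been flipped back, consider an edge joining $x=1$ to $x=2$ between two consecutive letters. Its opposite vertices lie on $x=0$ and $x=3$ exactly when these letters are a marked $\ell$ and a marked $r$. The two triangles then form a parallelogram, because their areas are equal and $0+3=1+2$. Each of them has only one side joining $x=1$ to $x=2$, so these flips are independent too. ∎

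### 4.2. The equation

Call a letter preceded by a bar a *renewal*. A marked letter of level $j$ can be followed by a renewal if and only if $j\ge-1$. The renewal is then unique, with index $j+1$ and level 0.

A *continuation* of a marked letter is a decorated word that can be appended to it, possibly beginning with a bar. By mirror symmetry, we may always take the given letter to be an $\ell$. Let $h_k$ count the continuations of length $k$ from level 0 whose last letter is their only renewal.

**Lemma 4.2.** *One has $H(z)=\sum_k h_kz^k$, and the series $1/(1-H)$ has radius of convergence $\gamma_3^{-1/2}$.*

*Proof.* Give the weight $zu^Xt^Y$ to a step $(X,Y)$. The letters $\ell_i$ have total weight $L$ and the letters $r_i$ have total weight $L'$, where

$$L=\frac{zu^3}{t(u-1)},\qquad L'=\frac{zt^3}{u(t-1)}.$$

So the undecorated words ending with an $\ell$ have total weight $L/(1-L-L')=M$.

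Consider the bar-free continuations from $(1,j)$ in which exactly the last letter is marked, with $t$ recording its level. Those ending with an $\ell$ contribute $\operatorname{coef}_{u^1}[ut^jM]$. By mirror symmetry, those ending with an $r$ contribute $\operatorname{coef}_{u^1}[tu^jM]$. Thus the passage from one mark to the next is described by the operator

$$\mathcal T\psi=W\psi(t)+\operatorname{coef}_{u^1}[\,tM\psi(u)].$$

Equation (1) reads $\varphi=1+\mathcal T\varphi$, so $\varphi=\sum_{n\ge0}\mathcal T^n1$. Hence $\varphi$ counts the bar-free continuations from level 0 that are empty or end with a marked letter. Appending a renewal gives (2), so $H=\sum h_kz^k$.

Write $1/(1-H)=\sum h_k^*z^k$. For $k\ge1$, the number $h^*_k$ counts all continuations of length $k$ from level 0 that end with a renewal. They end at $(1,0)$ or $(0,1)$. The marked word $\ell_1r_0$ leads from $(0,0)$ to level 0, so $h_k^*\le\tau_3(k+2)$.

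Conversely, take a word from Lemma 4.1 that ends at $(X,Y)$. Put an unmarked $r_2$ before it, so that it starts at $(1,0)$. Append a marked $\ell_{X+1}$ and a renewal. This shows that $\tau_3(k)\le h^*_{k+3}$. Now apply Lemma 2.1. ∎

### 4.3. Convergence

We evaluate series with non-negative coefficients at positive points, allowing the value $+\infty$. A pair $(z,s)$ with $z>0$ and $s>1$ is *admissible* if

$$2zs^2<s-1\qquad\text{and}\qquad W(z,s)\le1 .$$

The first inequality says that $L+L'<1$ at $t=u=s$. It implies that $W$ converges and is analytic near $(z,s)$.

**Lemma 4.3.** *There is an admissible pair $(z_1,s_1)$ with $H(z_1)=\infty$.*

*Proof.* Suppose a word counted by $W$ has $k$ letters $\ell$ with index sum $i$, and $j$ letters $r$. Then $i+j=2k$, and the letters $r$ are distributed among the $k$ gaps preceding the letters $\ell$. Hence

$$W(z,s)=\sum_{k\ge1}\Big(\frac zs\Big)^k\sum_{i+j=2k}\binom{i+k-1}i\binom{j+k-1}j\,y^j,\qquad y=\frac{zs^3}{s-1}.$$

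The inner coefficients are symmetric in $i,j$, and their sum is $\binom{4k-1}{2k}$. Using $y^i+y^j\ge2y^k$ for the first inequality, we obtain

$$W(z,s)\ge U\Big(\frac{z^2s^2}{s-1}\Big),\qquad\qquad W(z,s)<U\Big(\frac zs\Big)\ \text{ if } y<1,\ \frac zs<\frac1{16}.\tag{5}$$

Let $S=\{(z,s): z\ge2/\alpha,\ s>1,\ W(z,s)\le1\}$. By (5) and Lemma 3.2,

$$\frac{z^2s^2}{s-1}\le\frac1\alpha\qquad\text{on }S.\tag{6}$$

Since $W$ is lower semicontinuous, (6) shows that $S$ is compact.

At the point $(2/\alpha,2)$ we have $2zs^2/(s-1)=y=16/\alpha<1$. So $W$ is continuous there, and $W<U(1/\alpha)=1$. Therefore a point $(z_1,s_1)\in S$ with maximal $z_1$ has $z_1>2/\alpha$. By (6), this point is admissible.

By maximality and continuity, $W(z_1,s)\ge1$ for all $s$ near $s_1$. Hence $W=1$ and $\partial_sW=0$ at $(z_1,s_1)$. So $W(z_1,s_1t)$ is the generating function of a probability distribution on $\mathbb Z$ with mean zero. A random walk on $\mathbb Z$ whose independent, identically distributed steps have mean zero visits 0 infinitely often almost surely [2]. Consequently,

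$$H(z_1)\ge z_1\sum_{n\ge0}\operatorname{coef}_{t^0}W(z_1,t)^n=\infty.\qquad∎$$

We use the analytic Fredholm theorem [7, Theorem VI.14] in the following form. Let $K(z)$ be an analytic family of compact operators on a Hilbert space, defined on a disk, with $K(0)=0$. Then $I-K(z)$ is invertible outside a discrete set, and its inverse is meromorphic in the disk.

**Lemma 4.4.** *Let $(z_0,s)$ be admissible. Then $\rho>0$, and $H$ extends meromorphically to $|z|<z_0$. For $|z|<\min(z_0,\rho)$, the series $\varphi$ is the only solution in $L^2(|t|=s)$ of the Fredholm equation*

$$\varphi(t)=\frac1{1-W(z,t)}+\frac1{2\pi i}\oint_{|u|=s}\frac{t\,M(z,t,u)}{1-W(z,t)}\,\varphi(u)\,\frac{du}{u^2}.\tag{7}$$

*Proof.* For $|z|<z_0$ and $|t|=|u|=s$, the series $M$ converges absolutely, and $|W(z,t)|\le W(|z|,s)<1$. So the integral operator $K(z)$ in (7) has a continuous kernel and is compact. It is analytic in $z$, and $K(0)=0$.

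Since $I-\mathcal T=(1-W)(I-K)$, the operator $(I-\mathcal T)^{-1}$ is meromorphic in $|z|<z_0$. Near 0 it equals $\sum\mathcal T^n$. The functional $\sum_{j\ge-1}\operatorname{coef}_{t^j}$ is bounded on $L^2(|t|=s)$, because $s>1$. This proves the assertions about $\rho$ and $H$.

In the basis $(t^j)$, an entry of $\sum\mathcal T^n$ counts the bar-free continuations from one given level to another. Any level can be reached from any other without bars. Indeed, $r_0\ell_0$ moves the walk by $(1,1)$, and raising the indices lowers either coordinate at will.

Adding a fixed beginning and a fixed end therefore embeds the words counted by an entry among those counted by $H$. So every entry converges for $|z|<\rho$. Thus $(I-\mathcal T)^{-1}$ has no pole in $|z|<\min(z_0,\rho)$, and by continuity $I-\mathcal T$ is invertible throughout this disk. ∎

### 4.4. Computation

*Proof of Theorem 2.* Take $(z_1,s_1)$ from Lemma 4.3. Then $\rho\le z_1$, and Lemma 4.4 gives (b) with $s=s_1$.

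We claim that $H(\rho)=\infty$. If $\rho=z_1$, this is Lemma 4.3. If $\rho<z_1$ and $H(\rho)<\infty$, then $H$ is bounded in $|z|<\rho$. Its meromorphic extension then has no pole on $|z|=\rho$, which contradicts the definition of $\rho$.

So $H$ increases from 0 to $\infty$ on $[0,\rho)$, and it takes the value 1 at exactly one point $\beta$. This point is the radius of convergence of $1/(1-H)$. Lemma 4.2 now gives (a).

For (c), note that a letter with index $i$ changes $X+Y$ by $1-i$. In a word counted by $h_k$, the indices therefore sum to $k$, and the walk stays in a box of side $O(k)$. Hence $h_1,\dots,h_N$ can be computed in polynomial time, by recursion on the length, the position, and the kind and marking of the last letter.

Let $\beta_N$ be the positive root of $H_N(z)=1$, where $H_N=\sum_{k\le N}h_kz^k$. Fix $\rho'\in(\beta,\rho)$. Since $H_N'\ge h_1=1$ on $[0,\infty)$, we have

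$$0\le\beta_N-\beta\le H(\beta)-H_N(\beta)\le H(\rho')\,(\beta/\rho')^N .$$

Thus $O(N)$ coefficients and bisection on $[0,1]$ suffice to find $\beta^{-2}$ to within $2^{-N}$. ∎

**Remark 4.5.** Under the substitution $(z,t,u)\mapsto(x^3,t/x,u/x)$, the function $M$ becomes $x^2u^4(t-x)/P$, where $P$ is the polynomial in [5, (10)]. Equation (1) becomes [5, (11)], with

$$g(x,t)=\frac{t^2\varphi(x^3,t/x)}{t-x},\qquad \Psi(x,t)=1-W(x^3,t/x).$$

The series $H$ is the same as in [5], and the number $x_0$ there is $\beta^{1/3}$. The unit circle of [5] corresponds to $s=1/x$. By (5), the pair $(x^3,1/x)$ is admissible for $0<x\le\alpha^{-1/4}=0.4909\ldots$. This range includes the interval $0<x\le17/35$ on which the numerical work of [5] is carried out.
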